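\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}
\usepackage{enumitem}

\numberwithin{equation}{section}

\def\bC{\mathbb C}
\def\bP{\mathbb P}
\def\cE{\mathcal E}
\def\cF{\mathcal F}
\def\cU{\mathcal U}
\def\fg{\mathfrak g}
\def\fp{\mathfrak p}
\def\td{\mathrm d}
\def\tAut{\mathrm{Aut}}
\def\tEnd{\mathrm{End}}
\def\tHom{\mathrm{Hom}}
\def\tSym{\mathrm{Sym}}
\def\ttr{\mathrm{tr}}
\def\op{\oplus}
\def\ot{\otimes}

\newtheorem*{mainthm}{Main Theorem}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\theoremstyle{remark}
\newtheorem{example}[equation]{Example}
\newtheorem{remark}[equation]{Remark}

\begin{document}

\title[Gross's CY-VHS and the Yukawa coupling]{An elementary proof that
characteristic forms determine Gross's Calabi--Yau variations of Hodge structure}
\author{Claude}
\date{Autonomous unpublished manuscript}

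\begin{abstract}
Robles proved that Gross's canonical variation of Hodge structure over a tube
domain is determined by its characteristic forms. We give a short proof that
needs no Lie algebra cohomology and no classification. It uses only the top
characteristic form, and yields a congruence that preserves the polarization.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{The problem}

Let $\Omega = G/K$ be a tube domain of rank $n$. Gross \cite{Gr} constructed
over $\Omega$ a canonical variation of Hodge structure (VHS) of weight $n$ and
Calabi--Yau (CY) type. It comes from a representation $G \to \tAut(U,Q)$, and
its period map extends to an equivariant embedding of compact duals
\[
  \tau : \check\Omega \ \hookrightarrow \ \check D_\Omega \,.
\]
One would like to recognize when a given horizontal map
$f : M \to \check D_\Omega$, such as the period map of a family of Calabi--Yau
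manifolds, parameterizes an open piece of a translate of $\tau(\check\Omega)$.
The characteristic forms of Sheng and Zuo \cite{SZ} are an obstruction, and
Robles \cite[Main Theorem 1]{Ro} showed that there is no other. The purpose of
this paper is to give an elementary proof of her theorem, in the following
sharper form.

\begin{mainthm}[Informal statement of Theorem \ref{T:main}]
If $f$ is of CY type and its $n$--th characteristic form, the Yukawa coupling,
is isomorphic to that of $\tau$, then some $g \in \tAut(U_\bC,Q)$ carries
$f(M)$ onto an open subset of $\tau(\check\Omega)$.
\end{mainthm}

\noindent Robles's statement assumes that all the characteristic forms agree,
and produces $g \in \tAut(U_\bC)$; it is recovered in Remark \ref{R:robles}.
Her second main theorem, a criterion for congruence under $\tAut(U_\bC,Q)$ in
terms of frames, is obtained along the way (\S\ref{S:second}).

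\begin{example}
For $G = \mathrm{SU}(n,n)$ we have $U_\bC = \bigwedge^n\bC^{2n}$, and the Yukawa
coupling of $\tau$ is the determinant of $n \times n$ matrices. So a CY map to
$\check D_\Omega$ is congruent to a piece of $\tau$ exactly when its coupling
is, at each point, the determinant in suitable linear coordinates.
\end{example}

The proof in \cite{Ro} is a reduction to Hwang and Yamaguchi's projective
rigidity theorem \cite{HY}, which rests on Se-ashi's theory of differential
equations of finite type \cite{Se} and on Kostant's computation of Lie algebra
cohomology \cite{Ko}. The later and more general rigidity theorems of
Landsberg--Robles \cite{LR} and Doubrov--Machida--Morimoto \cite{DMM} also use
Kostant's theorem. So does the moving frame argument of \cite[\S5]{Ro}, which
invokes in addition Dynkin's classification of maximal subalgebras.

In all these arguments the essential point is that certain cocycles are
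coboundaries. We show that the polarization makes this a matter of linear
algebra (Lemma \ref{L:key}). The tangent space of $\Omega$ acts on $U_\bC$ by
commuting operators, whose relations are generated by quadrics. A cocycle is a
first order commuting deformation of these operators. The error that it creates
in a quadratic relation is a scalar plus a $Q$--skew operator, for reasons of
degree. But the error is visibly self-adjoint and traceless, so it is zero.
Hence the deformation preserves all the relations, and is a conjugation.

To my knowledge this argument is new. The other ingredients are known, although
we prove them here. Quadratic generation (Lemma \ref{L:quad}) was predicted by
Gross \cite[\S5]{Gr} and verified case by case by Sheng and Zuo \cite{SZ}; our
proof adapts the textbook presentation of a highest weight module
\cite[\S21.4]{Hu}. Testing a deformation of commuting operators on their
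relations is standard in the theory of Hilbert schemes, cf.~\cite{JS}.
Recovering the operators from the Yukawa coupling (\S\ref{S:yuk}) is a form of
Macaulay duality; for $n=3$ compare \cite{LM}. The normalization of a frame one
degree at a time (\S\ref{S:red}) is \'E.~Cartan's method, as used in
\cite{Se, HY, LR, Ro, DMM}.

\begin{remark}
The proof treats all tube domains at once. In \cite[\S4.4]{Ro} reducible domains
are handled by writing $\check D_\Omega$ as a product, which is not possible in
general: for a product of three discs, $\check D_\Omega$ is a $13$--dimensional
flag variety of $\mathrm{Sp}(8,\bC)$, and not $(\bP^1)^3$. We need no such
reduction. On the other hand, the bilinear form $Q$ is essential for us. We do
not reprove the projective theorem of \cite{HY}, nor treat domains that are not
of tube type.
\end{remark}

\subsection{Notation}

The complex manifold $M$ is connected, and all maps and differential forms on it
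are holomorphic. We write $\fg$ for the \emph{complex} Lie algebra of $G_\bC$,
and $\cU(\fg)$ for its enveloping algebra. The Lie algebra of $\tAut(U_\bC,Q)$,
consisting of the $Q$--skew endomorphisms, is $\tEnd(U_\bC,Q)$.

\section{Characteristic forms} \label{S:C}

The definitions in this section are those of \cite[\S2, \S3.1]{Ro}.

\subsection{Definition}

Let $\check D$ be the compact dual of a period domain for effective polarized
Hodge structures of weight $n$ with $h^{n,0}=1$. A map $f : M \to \check D$
determines a filtration $\cF^n_f \subset \cdots \subset \cF^0_f$ of a trivial
bundle. It is \emph{horizontal} if
$\td\cF^p_f \subset \cF^{p-1}_f \ot \Omega^1_M$ for all $p$. In that case,
differentiating a section $e$ of $\cF^n_f$ along vector fields
$X_1,\ldots,X_k$ defines bundle maps
\begin{gather*}
  \gamma^k_f : \tSym^k TM \ \to \ \tHom(\cF^n_f , \cF^{n-k}_f/\cF^{n-k+1}_f)\,,\\
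  \gamma^k_f(X_1,\ldots,X_k)(e) \ = \ X_1\cdots X_k(e)
  \quad\hbox{mod}\quad \cF^{n-k+1}_f \,.
\end{gather*}
The \emph{$k$--th characteristic form} at $x \in M$ is the image
$\mathbf{C}^k_{f,x} \subset \tSym^kT^*_xM$ of the dual of $\gamma^k_{f,x}$. The
space $\mathbf{C}^n_{f,x}$ has dimension at most one; we call it the
\emph{Yukawa coupling}. A \emph{CY map} is a horizontal map for which
$\gamma^1_f$ is an isomorphism. Such a map is an immersion, and
$\dim M = h^{n-1,1}$.

\subsection{Isomorphism} \label{S:isom}

The characteristic forms of $f$ at $x$ and of $f'$ at $x'$ are \emph{isomorphic}
if one linear isomorphism $T_xM \to T_{x'}M'$ identifies $\mathbf{C}^k_{f,x}$
with $\mathbf{C}^k_{f',x'}$ for every $k$. For an isomorphism of Yukawa
couplings we require this only for $k=n$. An \emph{integer-valued differential
invariant} of $f$ at $x$ is the value at $\op_k\,\mathbf{C}^k_{f,x}$ of any
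$\tAut(T_xM)$--invariant integer-valued function of subspaces of
$\tSym\,T^*_xM$.

\section{Gross's canonical CY-VHS} \label{S:gross}

\subsection{Definition} \label{S:def}

We recall the construction of \cite{Gr}. Write $\check\Omega = G_\bC/P$, with
$G_\bC$ connected, simply connected and semisimple, and let $o$ be the base
point. There is a grading
\[
  \fg \ = \ \fg_1 \,\op\, \fg_0 \,\op\, \fg_{-1}
\]
in which $\fg_0$ and $\fp = \fg_1 \op \fg_0$ are the Lie algebras of $K_\bC$ and
$P$. The subalgebra $\fg_{-1} \simeq T_o\check\Omega$ is abelian. Each simple
ideal of $\fg$ has exactly one noncompact simple root, and meets $\fg_{-1}$ in
an irreducible $K$--module.

Let $U_\bC$ be the irreducible representation whose highest weight is the sum of
the fundamental weights attached to the noncompact simple roots. It has a real
form $U$, an invariant nondegenerate $(-1)^n$--symmetric form $Q$, and a
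$Q$--polarized Hodge structure $\varphi$,
\[
  U_\bC \ = \ U^{n,0} \,\op\, U^{n-1,1} \,\op \cdots \op\, U^{0,n} \,.
\]
The grading element of $\fg$ acts on $U^{p,q}$ by $(p-q)/2$, and $Q$ pairs
$U^{p,q}$ only with $U^{q,p}$. The summand $U^{n,0} = \bC u_0$ is the highest
weight line, and its stabilizer is $P$. Let
$\check D_\Omega = \tAut(U_\bC,Q)\cdot\varphi$ be the compact dual of the period
domain containing $\varphi$. Gross's VHS is given by the CY embedding
$\tau : \check\Omega \to \check D_\Omega$, $\tau(gP) = g\cdot\varphi$.

\begin{theorem} \label{T:main}
For a CY map $f : M \to \check D_\Omega$ the following are equivalent.
\begin{enumerate}[label=\textup{(\alph*)},itemsep=3pt,leftmargin=25pt]
\item For some $g \in \tAut(U_\bC,Q)$, the set $g \circ f(M)$ is an open subset
of $\tau(\check\Omega)$.
\item At every point of $M$, the characteristic forms of $f$ are isomorphic to
those of $\tau$ at $o$.
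\item At every point of some nonempty open subset of $M$, the Yukawa coupling of
$f$ is isomorphic to that of $\tau$ at $o$.
\end{enumerate}
\end{theorem}

\noindent The proof is given in \S\ref{S:proof}, after two algebraic lemmas.

\begin{remark} \label{R:robles}
The precise form of \cite[Main Theorem 1]{Ro} assumes that the characteristic
forms of $f$ at one point $x$ are isomorphic to those of $\tau$ at $o$, and that
all integer-valued differential invariants of $f$ are constant near $x$. The
indicator function of an isomorphism class is one of these invariants
(\S\ref{S:isom}). So the hypotheses imply (c), and Robles's conclusion follows
from (a).
\end{remark}

\subsection{The quadratic relations}

Since $\fg_{-1}$ is abelian, the polynomial ring
$S = \op_k\,S^k := \tSym\,\fg_{-1}$ acts on $U_\bC$. The
Poincar\'e--Birkhoff--Witt theorem gives $\cU(\fg) = S \ot \cU(\fp)$. As $U_\bC$
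is irreducible and $\fp$ is the stabilizer of $\bC u_0$, it follows that
\begin{equation} \label{E:cyclic}
  S^k u_0 = U^{n-k,k} \,, \quad\hbox{and}\quad
  \fg_{-1} \to U^{n-1,1},\ \xi \mapsto \xi u_0, \ \hbox{ is bijective.}
\end{equation}
Let $I = \op_k\,I_k \subset S$ be the annihilator of $u_0$. By \eqref{E:cyclic}
it annihilates all of $U_\bC$, and $I_0 = I_1 = 0$.

\begin{lemma}[Sheng--Zuo \cite{SZ}] \label{L:quad}
The ideal $I$ is generated by $I_2$.
\end{lemma}

\begin{proof}
Identify $S$ with the $\fg$--module $\cU(\fg) \ot_{\cU(\fp)} \bC u_0$. Then
$\fg_{-1}$ acts by multiplication, $\fg_\ell$ maps $S^k$ to $S^{k-\ell}$, and
$I$ is the kernel of the $\fg$--module map $S \to U_\bC$. Thus
$\fg_0 I_2 \subset I_2$ and $\fg_1 I_2 \subset I_1 = 0$. Consequently the ideal
$J := S I_2 = \cU(\fg) I_2$ is a $\fg$--submodule.

Let $\beta$ be a noncompact simple root, and $\xi \in \fg_{-1}$ a root vector
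for $-\beta$. For the corresponding $\mathfrak{sl}_2$, the vector $u_0$ is a
highest weight vector of weight one; so $\xi^2 \in I_2$. The same holds for the
$K$--conjugates of $\xi$, and as $\beta$ varies these span $\fg_{-1}$. So the
commutative algebra $S/J$ is generated by finitely many elements of square zero,
and is finite dimensional. A finite dimensional $\fg$--module generated by a
highest weight vector is irreducible \cite[\S6.3, \S20.2]{Hu}. Therefore the
surjection $S/J \to U_\bC$ is injective.
\end{proof}

\subsection{Commuting deformations}

Regard $\fg$ as a subalgebra of $\tEnd(U_\bC,Q)$. Because $\fg$ is semisimple,
the trace form $\ttr(XY)$ is nondegenerate on it. Let $\fg^\perp$ be its
orthogonal complement in $\tEnd(U_\bC,Q)$, and let $\Sigma$ be the space of
$Q$--self-adjoint endomorphisms. Then
\begin{equation} \label{E:split}
  \tEnd(U_\bC) \ = \ \fg \,\op\, \fg^\perp \,\op\, \Sigma
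\end{equation}
as $\fg$--modules. An endomorphism has \emph{degree $\ell$} if it maps each
$U^{p,q}$ into $U^{p+\ell,q-\ell}$. The grading element lies in $\fg$, so each
summand of \eqref{E:split} is graded by degree. We indicate degrees by
subscripts; on $\fg$ this agrees with \S\ref{S:def}.

\begin{lemma} \label{L:key}
Let $\ell \ge 0$, and let $\alpha : \fg_{-1} \to \fg^\perp_\ell$ be a linear map
such that
\begin{equation} \label{E:cocycle}
  [\alpha(\xi),\xi'] \,+\, [\xi,\alpha(\xi')] \ = \ 0
  \quad\hbox{for all } \ \xi,\xi' \in \fg_{-1} \,.
\end{equation}
Then there is $\zeta \in \fg^\perp_{\ell+1}$ with $\alpha(\xi) = [\zeta,\xi]$
for all $\xi \in \fg_{-1}$.
\end{lemma}

\begin{proof}
Adjoin a scalar $\epsilon$ with $\epsilon^2=0$. Equation \eqref{E:cocycle} says
that the operators $\rho(\xi) := \xi + \epsilon\,\alpha(\xi)$ commute. So $\rho$
extends to an algebra homomorphism
\[
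  \rho : S \ \to \ \tEnd(U_\bC)[\epsilon] \,,\qquad
  \rho(s) \ = \ s + \epsilon\,\delta(s) \,.
\]

We claim that $\rho(I)=0$. By Lemma \ref{L:quad} it is enough to consider
$r \in I_2$. Diagonalize it as $r = \sum \xi_i^2$, with $\xi_i \in \fg_{-1}$.
Then $\rho(r) = \epsilon\,c$, where
\[
  c \ = \ \sum \big( \xi_i\,\alpha(\xi_i) + \alpha(\xi_i)\,\xi_i \big) \,.
\]
Since $\rho(r)$ commutes with every $\rho(\xi)$, the operator $c$ commutes with
$S$. Since $c$ has degree $\ell-1 \ge -1$, \eqref{E:cyclic} gives
$c\,u_0 = (t + \nu)u_0$ for some $t \in \bC$ and $\nu \in \fg_{-1}$. As
$U_\bC = Su_0$, these two facts imply
\[
  c \ = \ t \cdot \mathrm{id} \,+\, \nu \,.
\]
Now $c$ is a sum of anticommutators of $Q$--skew operators, so it is
self-adjoint. As $\nu$ is skew, $\nu = 0$. Moreover
$\ttr\,c = 2\sum\ttr(\xi_i\,\alpha(\xi_i)) = 0$, because
$\alpha(\xi_i) \in \fg^\perp$. So $t=0$, and the claim is proved.

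By the claim, $\zeta(su_0) := \delta(s)u_0$ is a well-defined endomorphism of
$U_\bC$. From $\rho(\xi s) = \rho(\xi)\rho(s)$ we get
$\delta(\xi s) = \alpha(\xi)\,s + \xi\,\delta(s)$. Applied to $u_0$, this reads
$[\zeta,\xi] = \alpha(\xi)$. Finally, \eqref{E:split} is a decomposition of
graded $\fg$--modules, so we may replace $\zeta$ by its component in
$\fg^\perp_{\ell+1}$.
\end{proof}

\section{Proof of Theorem \ref{T:main} (Main Theorem)} \label{S:proof}

Throughout this section $f : M \to \check D_\Omega$ is a CY map.

\subsection{Frames}

A \emph{frame} for $f$ on a nonempty connected open set $W \subset M$ is a map
$h : W \to \tAut(U_\bC,Q)$ with $f = h \cdot \varphi$. Frames exist near every
point. The form $\theta = h^{-1}\td h$ takes values in $\fg \op \fg^\perp$, and
satisfies the Maurer--Cartan equation
\begin{equation} \label{E:mc}
  \td\theta(v,w) \,+\, [\theta(v),\theta(w)] \ = \ 0 \,.
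\end{equation}
If $b : W \to \tAut(U_\bC,Q)$ takes values in the stabilizer of the Hodge
filtration $\varphi$, then $hb$ is another frame, with form
\begin{equation} \label{E:gauge}
  b^{-1}\theta\,b \,+\, b^{-1}\td b \,.
\end{equation}

For any $u : W \to U_\bC$ we have $\td(hu) = h(\td u + \theta u)$. So
horizontality says that $\theta = \theta_{-1} + \theta_0 + \cdots + \theta_n$
has no component of degree less than $-1$. Set $\omega := \theta_{-1}$.
Differentiating $hu_0$ repeatedly gives
\begin{equation} \label{E:gamma}
  \gamma^k_f(v_1,\ldots,v_k)(hu_0) \ = \ h\,\omega(v_1)\cdots\omega(v_k)\,u_0
  \quad\hbox{mod}\quad \cF^{n-k+1}_f \,.
\end{equation}
The case $k=1$ shows that $\omega$ is injective on each $T_xM$. The degree $-2$
part of \eqref{E:mc} shows that the operators $\omega(v)$, $v \in T_xM$,
commute.

Call the frame \emph{adapted} if $\omega$ takes values in $\fg_{-1}$. In that
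case $\omega : T_xM \to \fg_{-1}$ is an isomorphism, as both spaces have
dimension $h^{n-1,1}$.

\subsection{Relationship to the Yukawa coupling} \label{S:yuk}

\begin{proposition} \label{P:adapted}
If $f$ satisfies Theorem \ref{T:main}\textup{(c)}, then it has an adapted frame.
\end{proposition}

\begin{proof}
Take any frame $h$ on a set $W$ where the couplings are isomorphic. Let
$L \subset \tAut(U_\bC,Q)$ be the algebraic subgroup preserving every $U^{p,q}$.
We first show, for fixed $x \in W$, that $\omega(T_xM)$ is conjugate to
$\fg_{-1}$ under $L$.

By \eqref{E:gamma}, $\mathbf{C}^n_{f,x}$ is spanned by the symmetric form
$Q(u_0,\omega(v_1)\cdots\omega(v_n)u_0)$. Applying this to $\tau$, with the
frame $\exp(\xi)\cdot o \mapsto \exp(\xi)$, $\xi\in\fg_{-1}$, we see that
$\mathbf{C}^n_{\tau,o}$ is spanned by $Q(u_0,\xi_1\cdots\xi_nu_0)$. Some
isomorphism $\lambda : \fg_{-1} \to T_xM$ pulls the first form back to a nonzero
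multiple of the second. Rescale $\lambda$ so that the multiple is one.

The commuting skew operators $\tilde\xi := \omega(\lambda\xi)$ define an algebra
homomorphism $S \to \tEnd(U_\bC)$, $s \mapsto \tilde s$. For $s \in S^k$ we have
$Q(u_0,\tilde su_0) = Q(u_0,su_0)$: this is the choice of $\lambda$ if $k=n$,
and otherwise both sides vanish. Moving skew operators across $Q$, we deduce
\begin{equation} \label{E:gram}
  Q(\tilde s u_0 , \tilde s' u_0) \ = \ Q(su_0 , s'u_0)
  \quad\hbox{for all } \ s,s' \in S \,.
\end{equation}
Choose homogeneous $s_i \in S$ such that the $s_iu_0$ form a basis of $U_\bC$,
and define $b(s_iu_0) := \tilde s_iu_0$. By \eqref{E:gram}, $b$ is an isometry.
Hence $b \in L$, and the $\tilde s_iu_0$ also form a basis. For any $s \in S$,
the vectors $b(su_0)$ and $\tilde su_0$ have the same pairings with this basis,
again by \eqref{E:gram}; so they are equal. It follows that
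$b\,\xi = \tilde\xi\,b$, and thus $\omega(T_xM) = b\,\fg_{-1}b^{-1}$.

Now $x \mapsto \omega(T_xM)$ is a holomorphic map to a Grassmannian, with image
in the $L$--orbit of $\fg_{-1}$. An orbit of an algebraic group is a smooth
locally closed subvariety \cite[\S1.8]{Bo}, and the map from $L$ onto it is a
submersion, so has local holomorphic sections. After shrinking $W$, we may
therefore choose $b : W \to L$ holomorphic with
$\omega(T_xM) = b(x)\,\fg_{-1}b(x)^{-1}$. Since $b^{-1}\td b$ has degree zero,
\eqref{E:gauge} shows that $hb$ is adapted.
\end{proof}

\subsection{Reduction to $G_\bC$} \label{S:red}

\begin{proposition} \label{P:reduce}
If $f$ has an adapted frame, then it satisfies Theorem \ref{T:main}\textup{(a)}.
\end{proposition}

\begin{proof}
Let $\theta^\perp$ be the $\fg^\perp$--component of $\theta$. Suppose that, for
some $\ell \ge 0$, we have a frame $h$ on $W$ with
\begin{equation} \label{E:ind}
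  \theta^\perp_k \ = \ 0 \quad\hbox{for all } \ k < \ell \,.
\end{equation}
For $\ell = 0$ this just says that $h$ is adapted. We will modify $h$ so that
$\theta^\perp_\ell$ vanishes too.

We have $[\fg,\fg] \subset \fg$ and $[\fg,\fg^\perp] \subset \fg^\perp$, and
$[\theta^\perp(v),\theta^\perp(w)]$ lies in degrees $\ge 2\ell > \ell-1$. So the
$\fg^\perp_{\ell-1}$--component of \eqref{E:mc} is
\[
  [\theta^\perp_\ell(v),\omega(w)] \,+\, [\omega(v),\theta^\perp_\ell(w)] \ = \ 0 \,.
\]
That is, $\alpha := \theta^\perp_\ell \circ \omega^{-1}$ satisfies
\eqref{E:cocycle} at each point of $W$. By Lemma \ref{L:key}, $\alpha$ takes
values in the image of the linear map
$\fg^\perp_{\ell+1} \to \tHom(\fg_{-1},\fg^\perp_\ell)$,
$\zeta \mapsto [\zeta,\,\cdot\,]$. Applying a fixed linear right inverse on that
image, we obtain a holomorphic $\zeta : W \to \fg^\perp_{\ell+1}$ with
$\theta^\perp_\ell = [\zeta,\omega]$. As $\zeta$ has positive degree,
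$h\exp(\zeta)$ is a frame. By \eqref{E:gauge} its form is
\[
  \theta - [\zeta,\omega] \ = \ \theta - \theta^\perp_\ell
  \quad\hbox{modulo terms of degree } \ge \ell+1 \,.
\]
So the new frame satisfies \eqref{E:ind} with $\ell+1$ in place of $\ell$.

After $n+1$ steps we reach a frame $h$ whose form takes values in $\fg$. Then
$h$ is tangent to the left cosets of the image of $G_\bC$, and $h(W)$ lies in
one of them. With $g := h(x_0)^{-1}$ for some $x_0 \in W$, we get
$g \circ f(W) \subset G_\bC\cdot\varphi = \tau(\check\Omega)$. The preimage of
$\tau(\check\Omega)$ under $g \circ f$ is a closed analytic subset of $M$ with
nonempty interior, so it is all of $M$. Since $f$ is an immersion and
$\dim M = \dim\check\Omega$, the set $g \circ f(M)$ is open in
$\tau(\check\Omega)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:main}]
Assume (a). Then $\tau^{-1}\circ g \circ f : M \to \check\Omega$ is a local
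biholomorphism. Characteristic forms are unchanged when a map is composed with
an element of $\tAut(U_\bC,Q)$, and $\tau$ is equivariant for the transitive
action of $G_\bC$; so (b) holds. Clearly (b) implies (c). Propositions
\ref{P:adapted} and \ref{P:reduce} show that (c) implies (a).
\end{proof}

\section{The frame bundle criterion} \label{S:second}

Let $\cE_f \to M$ be the pull-back under $f$ of the principal bundle
$\tAut(U_\bC,Q) \to \check D_\Omega$. Its local sections are our frames.
Following \cite[\S5]{Ro}, let $\eta$ be the component of the Maurer--Cartan form
in $\op_{k<0}\,\fg^\perp_k$. A frame is adapted exactly when $\eta$ vanishes
along it.

\begin{theorem}[{cf.~\cite[Main Theorem 2]{Ro}}] \label{T:second}
A CY map $f : M \to \check D_\Omega$ satisfies the conditions of Theorem
\ref{T:main} if and only if $\eta$ vanishes along some local section of $\cE_f$.
In that case such sections exist near every point.
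\end{theorem}

\begin{proof}
Sufficiency is Proposition \ref{P:reduce}. Conversely, given $g$ as in Theorem
\ref{T:main}(a), lift $\tau^{-1} \circ g \circ f$ near any point to a map
$\sigma$ into $G_\bC$. The form of the frame $g^{-1}\sigma$ takes values in
$\fg$.
\end{proof}

\begin{remark}
The condition in \cite{Ro} is worded as the vanishing of $\eta$ on $\cE_f$. That
implies our condition, so its sufficiency is contained in Theorem
\ref{T:second}. For necessity one must restrict to a section or a subbundle when
$n \ge 3$, even if $f = \tau$. Indeed, let $b \in L$ act by $2$ on $U^{n,0}$, by
$1/2$ on $U^{0,n}$, and trivially on the other summands. Choose
$\xi \in \fg_{-1}$ that is nonzero on $U^{n-1,1}$. Then $b^{-1}\xi b$ agrees
with $2\xi$ on $U^{n,0}$ and with $\xi$ on $U^{n-1,1}$, so by \eqref{E:cyclic}
it is not in $\fg_{-1}$. Thus, if $h$ is adapted, $hb$ is not.
\end{remark}

\end{document}
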